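\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\co}[1]{\overline{#1}}
\newcommand{\SPLIT}{\textup{\textsc{Split}}}
\newcommand{\DETACH}{\textup{\textsc{Detach}}}

\begin{document}

\title{Incomplete splitting-off and detachments in digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Incomplete splitting-off asks how many pairs of arcs can be split off at a vertex $s$ of a digraph without destroying $k$-arc-connectivity among the other vertices. Mader's theorem of 1982 gives the answer when the in-degree and the out-degree of $s$ agree, and the general case is posed in the Egres Open collection. We settle it with a min--max formula over subpartitions and a polynomial algorithm. A set of arcs can be left at $s$ exactly when it satisfies one system of inequalities for out-cuts and one for in-cuts. Although the two systems cross, together they define a single M-convex set, which reduces the problem to polymatroid intersection. The algorithm returns a maximum splitting and a certificate of optimality, and it allows binary multiplicities and costs on the arcs at $s$. For the more general problem of detaching $s$ into pieces with prescribed in-degrees and out-degrees, we prove NP-completeness, already when all pieces but one have out-degree one. Hence Fleiner's characterization of undirected detachments has no directed counterpart unless $\mathrm{NP}=\mathrm{coNP}$.
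\end{abstract}

\noindent\textbf{Keywords:} Splitting-off, Arc-connectivity, Detachment, M-convex set, Polymatroid intersection, NP-completeness

\smallskip
\noindent\textbf{MSC Classification:} 05C40, 05C20, 90C27, 68Q17

\section{Introduction}\label{sec:intro}

Splitting off two arcs $us$ and $sv$ means replacing them by the arc $uv$. The operation lowers the degree of $s$ and keeps all other degrees. Theorems that guarantee a splitting without loss of connectivity~\cite{lovasz1979,mader1978,mader1982} underlie connectivity augmentation~\cite{frank1992,frank1994} and constructive characterizations~\cite{mader1982,kovacs2011}.

Let $D$ be a digraph on $V\cup\{s\}$ with $k$ arc-disjoint paths from every vertex of $V$ to every other. Mader~\cite{mader1982} proved that if $s$ is \emph{balanced}, meaning that its in-degree equals its out-degree, then all arcs at $s$ can be split off in pairs while this property is kept. At an unbalanced vertex some arcs have to stay, and paths may continue to use them. It can happen that no pair can be split off. It can also happen that a careless first pair blocks a larger splitting (Example~\ref{ex:greedy}).

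The problem \emph{Incomplete splitting-off in digraphs} of the Egres Open collection~\cite{egres} asks for the maximum number of pairs that can be split off. The closest earlier work is by Berg, Jackson and Jord\'an~\cite{berg2003hyper}, who treated unbalanced vertices by splitting off hyperarcs with several tails. To our knowledge, neither a good characterization nor a polynomial algorithm was known for the maximum number of ordinary pairs. We give both. We then consider the natural generalization in which $s$ is divided into pieces of prescribed degrees, which Fleiner~\cite{fleiner2005} solved for undirected graphs, and show that it is hard for digraphs.

Our method chooses the arcs that stay at $s$ first and pairs the others afterwards. Whether a choice works depends only on the total number of remaining arcs at each vertex, entering and leaving arcs counted together. These totals are bounded by two crossing submodular functions. The main step shows that a bound of one kind never interferes with a bound of the other kind before the required total is reached. The two systems therefore act as one polymatroid, and a second polymatroid separates the totals into entering and leaving arcs.

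\paragraph{Contributions.}
\begin{enumerate}
\item \emph{Characterization.} We determine which sets of arcs can remain at $s$ after a splitting that preserves $k$-arc-connectivity (Theorem~\ref{thm:char}). The cut inequalities involved define an M-convex set (Lemma~\ref{lem:main}).
\item \emph{Min--max formula and algorithm.} The maximum number of pairs is given by a formula over subpartitions of $V$ (Theorem~\ref{thm:minmax}), which answers the question of~\cite{egres}. A maximum splitting of least cost and a certificate of maximality can be found in polynomial time (Theorem~\ref{thm:alg}).
\item \emph{Hardness of detachment.} Detaching $s$ into pieces with prescribed degrees is polynomially solvable when at most one piece is unbalanced (Corollary~\ref{cor:balanced}) and NP-complete in general (Theorem~\ref{thm:hard}).
\end{enumerate}

\section{Problem formulation and related work}\label{sec:prelim}

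\subsection{Problem formulation}\label{sec:problem}

Let $D$ be a digraph with vertex set $V\cup\{s\}$, where $s\notin V$ and $n=|V|\ge2$. Parallel arcs are allowed, and there is no loop at $s$. The numbers of arcs of a digraph $H$ that enter and leave a set $X$ are $\rho_H(X)$ and $\delta_H(X)$. A digraph whose vertex set contains $V$ is \emph{$k$-arc-connected in $V$} if it has $k$ arc-disjoint paths from $u$ to $v$ for all distinct $u,v\in V$. Throughout, $k\ge1$ and $D$ is $k$-arc-connected in $V$.

Let $\cP$ be the family of non-empty proper subsets of $V$, and put $\co X=V\setminus X$. A \emph{subpartition} is a possibly empty family of pairwise disjoint members of $\cP$. The set $\N$ contains $0$. For a vector $x$ we put $x(X)=\sum_{v\in X}x(v)$, and $\e_v$ denotes a unit vector. Let $a(v)$ be the number of arcs from $v$ to $s$ and $b(v)$ the number of arcs from $s$ to $v$. We use
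\[
  d=a+b,\qquad A=a(V),\qquad B=b(V),\qquad H=D-s .
\]

A \emph{splitting} of size $t$ is a multiset $F$ of $t$ arcs on $V$, loops allowed, whose out-degree vector $x$ and in-degree vector $y$ satisfy $x\le a$ and $y\le b$. Performing it deletes one arc $us$ and one arc $sv$ for every $uv\in F$ and adds $F$. The pair $(a-x,b-y)$ is its \emph{remainder}. A \emph{detachment} replaces $s$ by pairwise non-adjacent vertices $s_1,\dots,s_r$, called \emph{pieces}, and reattaches every arc at $s$ to one of them. A splitting or detachment is \emph{admissible} if the resulting digraph is $k$-arc-connected in $V$.

\begin{definition}\label{def:problems}
\leavevmode
\begin{itemize}
\item \SPLIT{}: given $D$, $s$ and $k$, find the maximum size $t^*$ of an admissible splitting.
\item \DETACH{}: given in addition $(\alpha_i,\beta_i)\in\N^2$ for $i=1,\dots,r$, with $\sum_i\alpha_i=A$ and $\sum_i\beta_i=B$, decide whether there is an admissible detachment in which $s_i$ has in-degree $\alpha_i$ and out-degree $\beta_i$.
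\end{itemize}
\end{definition}

A piece with degrees $(1,1)$ is a subdivided arc. Deciding whether $t^*\ge t$ is thus the case of \DETACH{} with $t$ such pieces and one further piece.

\subsection{Related work}\label{sec:related}

\paragraph{Directed splitting-off.}
Mader's theorem~\cite{mader1982} states that $t^*=B$ when $A=B$. Frank~\cite{frank1994} proved an abstract form for crossing supermodular functions, which is Lemma~\ref{lem:frank} below. In Eulerian digraphs all local connectivities can be preserved~\cite{frank1989,jackson1988}, and Bang-Jensen, Frank and Jackson~\cite{bangjensen1995} extended such results to mixed graphs. Berg, Jackson and Jord\'an~\cite{berg2003hyper} extended Mader's theorem and Frank's augmentation theorem to directed hypergraphs. Their splitting theorems guarantee admissible splits under conditions on the degrees of $s$, whereas \SPLIT{} asks for the exact optimum in every instance.

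\paragraph{Detachments.}
Nash-Williams~\cite{nashwilliams1985} characterized the graphs that have a $k$-edge-connected detachment, and the directed version is in~\cite{berg2003detach}. In these theorems the connectivity requirement applies to the pieces as well, so each piece has degree at least $k$. Fleiner~\cite{fleiner2005} required connectivity only in $V$, as we do. He proved that if an undirected graph $G$ is $k$-edge-connected in $V$ and $k\ge2$, then $s$ has an admissible detachment into pieces of degrees $d_1,\dots,d_r\ge2$ exactly when $G-s$ is $(k-\sum_i\lfloor d_i/2\rfloor)$-edge-connected. Jord\'an and Szigeti~\cite{jordanszigeti2003} extended this to local edge-connectivity.

\paragraph{Discrete convexity and augmentation.}
We rely on integral polymatroids~\cite{edmonds1970,herzog2002,schrijver2003} and M-convex sets~\cite{murota2003}. The idea of selecting degrees by a polymatroid argument and then applying a splitting theorem is due to Frank~\cite{frank1992}. Jord\'an~\cite{jordan2003} combined it with an intersection theorem to augment two undirected graphs simultaneously. In our setting the arcs that are not selected stay in the digraph and still carry paths, so the requirement to be covered depends on the selection.

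\section{Admissible splittings and their remainders}\label{sec:char}

\subsection{Pieces and cuts}

For $x,y\in\N^V$ and $X\subseteq V$ put
\[
  \kappa_{x,y}(X)=\min\{x(\co X),\,y(X)\}.
\]
This is the contribution to the cut $X$ of a piece that receives $x(v)$ arcs from $v$ and sends $y(v)$ arcs to $v$. We call $(x,y)$ the \emph{vectors} of that piece.

\begin{lemma}\label{lem:cut}
Add pieces with vectors $(x_i,y_i)$ to a digraph $H'$ on $V$. The result is $k$-arc-connected in $V$ if and only if $\rho_{H'}(X)+\sum_i\kappa_{x_i,y_i}(X)\ge k$ for all $X\in\cP$. Every function $\kappa_{x,y}$ is submodular.
\end{lemma}

\begin{proof}
By Menger's theorem, the requirement is that every vertex set $X'$ with $X=X'\cap V\in\cP$ has in-degree at least $k$. The $i$-th piece contributes $x_i(\co X)$ entering arcs if it lies in $X'$ and $y_i(X)$ otherwise. The pieces can be placed independently, which proves the first claim. For the second, consider the digraph formed by the arcs of one piece. Extend $X$ and $Y$ to sets $X'$ and $Y'$ whose in-degrees are $\kappa_{x,y}(X)$ and $\kappa_{x,y}(Y)$. Then $X'\cap Y'$ and $X'\cup Y'$ extend $X\cap Y$ and $X\cup Y$, and the claim follows from the submodularity of in-degrees.
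\end{proof}

Put $p(X)=k-\rho_H(X)$ for $X\in\cP$. This function is \emph{crossing supermodular}:
\begin{equation}\label{eq:super}
  p(X)+p(Y)\le p(X\cap Y)+p(X\cup Y)\qquad\text{if } X\cap Y\ne\emptyset\text{ and }X\cup Y\ne V.
\end{equation}
By Lemma~\ref{lem:cut}, our assumption on $D$ says that
\begin{equation}\label{eq:cover}
  p(X)\le a(\co X)\quad\text{and}\quad p(X)\le b(X)\qquad\text{for all }X\in\cP .
\end{equation}
Likewise, a splitting $F$ with remainder $(a',b')$ is admissible if and only if $\rho_F+\kappa_{a',b'}\ge p$ on $\cP$.

The next lemma is Frank's abstract form~\cite{frank1994} of Mader's theorem. We include the standard proof to fix the exact statement, in which loops are allowed.

\begin{lemma}\label{lem:frank}
Let $f:\cP\to\Z$ be crossing supermodular, and let $x,y\in\N^V$ satisfy $x(V)=y(V)$ and $f\le\kappa_{x,y}$ on $\cP$. Then some multiset $F$ of arcs on $V$ has out-degree vector $x$ and in-degree vector $y$ and satisfies $\rho_F\ge f$ on $\cP$.
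\end{lemma}

\begin{proof}
We use induction on $t=x(V)$. If $t=0$, then $f\le0$ and $F=\emptyset$ works. Let $t>0$ and fix $v$ with $y(v)>0$. For $Z\in\cP$ the \emph{in-slack} $y(Z)-f(Z)$ and the \emph{out-slack} $x(Z)-f(\co Z)$ are non-negative. Call $Z$ \emph{critical} if one of them is zero. Replacing $(x,y,f)$ by $(x-\e_u,\,y-\e_v,\,f-\rho_{\{uv\}})$ keeps $f$ crossing supermodular. It lowers both slacks of $Z$ by one if $u,v\in Z$ and leaves them unchanged otherwise. So it suffices to find $u$ with $x(u)>0$ that lies in no critical set containing $v$.

Suppose that $Z$ and $Z'$ are distinct maximal critical sets containing $v$. If $Z$ has zero in-slack and $Z'$ has zero out-slack, then supermodularity for $Z$ and $\co{Z'}$ gives
\[
  y(Z)+x(Z')=f(Z)+f(\co{Z'})\le f(Z\setminus Z')+f(\co{Z'\setminus Z})\le y(Z\setminus Z')+x(Z'\setminus Z),
\]
contradicting $y(v)>0$. Hence the same slack vanishes on both sets. If $Z\cup Z'\ne V$, then this slack satisfies the submodular inequality for $Z$ and $Z'$, so it vanishes on $Z\cup Z'$, contradicting maximality. Thus $Z\cup Z'=V$. For zero in-slacks we obtain
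\[
  t+y(v)\le y(Z)+y(Z')=f(Z)+f(Z')\le x(\co Z)+x(\co{Z'})\le t,
\]
and for zero out-slacks we obtain
\[
  t\le x(Z)+x(Z')=f(\co Z)+f(\co{Z'})\le y(\co Z)+y(\co{Z'})\le t-y(v).
\]
Both are impossible.

If no critical set contains $v$, any $u$ with $x(u)>0$ will do. Otherwise let $Z$ be the unique maximal one. Then either $x(\co Z)\ge f(Z)=y(Z)>0$ or $x(Z)=f(\co Z)\le y(\co Z)<t$. In both cases some $u\notin Z$ has $x(u)>0$.
\end{proof}

\subsection{The characterization}

The \emph{surpluses} of a set $Y\in\cP$ are the non-negative numbers
\[
  \sigma^+(Y)=a(Y)-p(\co Y)=\delta_D(Y)-k,\qquad
  \sigma^-(Y)=b(Y)-p(Y)=\rho_D(Y)-k .
\]

\begin{theorem}\label{thm:char}
Let $a',b'\in\N^V$ satisfy $a'\le a$ and $b'\le b$. Put $\alpha=a'(V)$, $\beta=b'(V)$ and $c=a'+b'$, and assume that $A-\alpha=B-\beta$. The following are equivalent.
\begin{enumerate}
\item[(a)] The pair $(a',b')$ is the remainder of an admissible splitting.
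\item[(b)] The detachment into two pieces with vectors $(a-a',b-b')$ and $(a',b')$ is admissible.
\item[(c)] Every $Y\in\cP$ satisfies $c(Y)\le\beta+\sigma^+(Y)$ and $c(Y)\le\alpha+\sigma^-(Y)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $x=a-a'$ and $y=b-b'$, so that $x(V)=y(V)$. Statement~(b) says that $\kappa_{x,y}+\kappa_{a',b'}\ge p$ on $\cP$.

\emph{Equivalence of (a) and (b).} A multiset $F$ with degree vectors $x$ and $y$ has $\rho_F\le\kappa_{x,y}$, so (a) implies~(b). Conversely, $f=p-\kappa_{a',b'}$ is crossing supermodular by Lemma~\ref{lem:cut}, and (b) gives $f\le\kappa_{x,y}$. Lemma~\ref{lem:frank} then supplies the splitting.

\emph{Equivalence of (b) and (c).} Expanding the two minima turns (b) into four inequalities for each $X\in\cP$. Two of them are~\eqref{eq:cover} and always hold. The other two are
\[
  x(\co X)+b'(X)\ge p(X)\qquad\text{and}\qquad y(X)+a'(\co X)\ge p(X).
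\]
With $Y=\co X$, the left side of the first is $a(Y)+\beta-c(Y)$. With $Y=X$, the left side of the second is $b(Y)+\alpha-c(Y)$. These are the inequalities of~(c).
\end{proof}

Every part of an admissible splitting is admissible, since splitting off never increases a cut. Nevertheless, a maximum splitting cannot be built by adding pairs greedily.

\begin{example}\label{ex:greedy}
Let $k=2$ and $V=\{u,v_1,v_2\}$. Take two copies of each of the arcs $uv_1$, $uv_2$, $v_1s$, $v_2s$, $su$, and one copy of each of $us$ and $sv_1$. Then $A=5$ and $B=3$. The splitting $\{uv_1\}$ is admissible. After it, both arcs that leave $s$ go to $u$, and the sets $\{u,v_1\}$ and $\{u,v_2\}$ have in-degree $2$. Every further pair lies inside one of these sets, so the splitting is maximal. The larger splitting $\{v_1u,\,v_2v_1\}$ is also admissible.
\end{example}

\section{M-convexity and the min--max formula}\label{sec:mconvex}

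Reversing all arcs does not change $t^*$, so we assume in this section that $A\ge B$. Fix an integer $\beta$ with $0\le\beta\le B$ and put $\alpha=\beta+A-B$. Thus $\alpha\ge\beta$, and a splitting of size $B-\beta$ leaves $s$ with in-degree $\alpha$ and out-degree $\beta$. Define
\[
  g^+=\beta+\sigma^+,\qquad g^-=\alpha+\sigma^-,\qquad g=\min\{g^+,g^-\},
\]
and let
\[
  P=\{c\in\N^V:\ c\le d,\ \ c(V)\le\alpha+\beta,\ \ c(Y)\le g(Y)\text{ for all }Y\in\cP\}.
\]

\subsection{M-convexity}\label{sec:mcsets}

\paragraph{Tools from polymatroid theory.}
A finite, non-empty, downward closed set $R\subseteq\N^S$ is an \emph{integral polymatroid} if, for every $z\in\N^S$, all maximal vectors of $\{c\in R:c\le z\}$ have the same coordinate sum. We use the following standard facts~\cite{edmonds1970,herzog2002,murota2003,schrijver2003}. The integral polymatroids are exactly the sets $\{c\in\N^S:c(U)\le r(U)\text{ for all }U\subseteq S\}$, where $r$ is integer valued, monotone and submodular with $r(\emptyset)=0$. This $r$ is the \emph{rank function}, and $r(U)=\max_{c\in R}c(U)$. The maximal vectors of an integral polymatroid form an \emph{M-convex set}, that is, the set of integer points of an integral base polyhedron.

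\begin{lemma}[Edmonds~\cite{edmonds1970}; see {\cite[Chapters 46 and 47]{schrijver2003}}]\label{lem:edmonds}
If $R_1,R_2\subseteq\N^S$ are integral polymatroids with rank functions $r_1,r_2$, then
\[
  \max\{c(S):c\in R_1\cap R_2\}=\min\{r_1(U)+r_2(S\setminus U):U\subseteq S\}.
\]
Given rank oracles and a weight vector, one can find in polynomial time a minimizing set $U$ and a maximizing vector of largest weight.
\end{lemma}

\paragraph{The main lemma.}
The intersection of two polymatroids is usually not a polymatroid. Here the bounds $g^+$ and $g^-$ come from the same function $p$, and this gives a substitute whenever the submodular inequality is not available.

\begin{lemma}\label{lem:uncross}
Let $Y,Z\in\cP$ intersect, with neither containing the other, and let $\varepsilon,\eta\in\{+,-\}$. If $\varepsilon=\eta$ and $Y\cup Z\ne V$, then
\begin{equation}\label{eq:sub}
  g^\varepsilon(Y)+g^\varepsilon(Z)\ge g^\varepsilon(Y\cap Z)+g^\varepsilon(Y\cup Z).
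\end{equation}
In all other cases
\begin{equation}\label{eq:full}
  g^\varepsilon(Y)+g^\eta(Z)\ge\alpha+\beta+d(Y\cap Z).
\end{equation}
\end{lemma}

\begin{proof}
Inequality~\eqref{eq:sub} is \eqref{eq:super} applied to $Y,Z$ if $\varepsilon=-$, and to $\co Y,\co Z$ if $\varepsilon=+$.

\emph{Case $\varepsilon\ne\eta$.} By symmetry let $\varepsilon=+$ and $\eta=-$. The sets $\co Y$ and $Z$ have intersection $Z\setminus Y\ne\emptyset$ and union $\co{Y\setminus Z}\ne V$. By \eqref{eq:super} and~\eqref{eq:cover},
\[
  p(\co Y)+p(Z)\le p(Z\setminus Y)+p(\co{Y\setminus Z})\le b(Z\setminus Y)+a(Y\setminus Z).
\]
Hence $\sigma^+(Y)+\sigma^-(Z)\ge a(Y\cap Z)+b(Y\cap Z)$, which is~\eqref{eq:full}.

\emph{Case $\varepsilon=\eta=+$ and $Y\cup Z=V$.} We have $a(Y)+a(Z)=A+a(Y\cap Z)$. By~\eqref{eq:cover},
\[
  p(\co Y)+p(\co Z)\le b(\co Y)+b(\co Z)=B-b(Y\cap Z).
\]
Therefore $g^+(Y)+g^+(Z)\ge2\beta+A-B+d(Y\cap Z)$, and $2\beta+A-B=\alpha+\beta$.

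\emph{Case $\varepsilon=\eta=-$ and $Y\cup Z=V$.} Now $b(Y)+b(Z)=B+b(Y\cap Z)$ and $p(Y)+p(Z)\le a(\co Y)+a(\co Z)=A-a(Y\cap Z)$. Therefore $g^-(Y)+g^-(Z)\ge2\alpha+B-A+d(Y\cap Z)$, and $2\alpha+B-A=\alpha+\beta$.
\end{proof}

For $c\in P$ call $Y\in\cP$ \emph{tight} if $c(Y)=g(Y)$. For a subpartition $\cY$ we write $W=\bigcup_{Y\in\cY}Y$, $q=|\cY|$ and $g(\cY)=\sum_{Y\in\cY}g(Y)$.

\begin{lemma}\label{lem:main}
\leavevmode
\begin{enumerate}
\item[(a)] If $c\in P$ and $c(V)<\alpha+\beta$, then the union of two intersecting tight sets is a tight member of $\cP$.
\item[(b)] The set $P$ is an integral polymatroid with rank function
\begin{equation}\label{eq:rank}
  r(U)=\min\Bigl\{\alpha+\beta,\ \min_{\cY}\bigl(g(\cY)+d(U\setminus W)\bigr)\Bigr\},
\end{equation}
where $\cY$ ranges over all subpartitions. In particular, $\{c\in P:c(V)=\alpha+\beta\}$ is M-convex or empty.
\end{enumerate}
\end{lemma}

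\begin{proof}
(a) Let $Y$ and $Z$ be tight and intersecting. We may assume that neither contains the other. Choose signs with $c(Y)=g^\varepsilon(Y)$ and $c(Z)=g^\eta(Z)$. Since $c\le d$, inequality~\eqref{eq:full} would give
\[
  c(V)\ge c(Y)+c(Z)-c(Y\cap Z)\ge\alpha+\beta,
\]
which is excluded. By Lemma~\ref{lem:uncross}, we have $Y\cup Z\ne V$ and \eqref{eq:sub} holds. Thus $c(Y\cap Z)+c(Y\cup Z)\ge g(Y\cap Z)+g(Y\cup Z)$, and both sets are tight.

(b) The set $P$ is finite and downward closed, and it contains $0$ because $g\ge0$. Let $z\in\N^V$. Replacing $z$ by the coordinatewise minimum of $z$ and $d$, we may assume that $z\le d$. Every $c\in P$ with $c\le z$ satisfies
\begin{equation}\label{eq:upper}
  c(V)\le\min\Bigl\{\alpha+\beta,\ \min_{\cY}\bigl(g(\cY)+z(\co W)\bigr)\Bigr\}.
\end{equation}
We show that equality holds when $c$ is maximal. This is clear if $c(V)=\alpha+\beta$. Otherwise, by~(a), the maximal tight sets form a subpartition $\cY$. If some $v\notin W$ had $c(v)<z(v)$, then $c+\e_v$ would lie in $P$ and below $z$. Hence $c(V)=g(\cY)+z(\co W)$, as required.

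The right side of~\eqref{eq:upper} does not depend on $c$, so $P$ is an integral polymatroid. Taking $z=d$ on $U$ and $z=0$ elsewhere gives~\eqref{eq:rank}. If $P$ has a vector with sum $\alpha+\beta$, then the vectors with this sum are its maximal vectors.
\end{proof}

\subsection{The min--max theorem}\label{sec:minmax}

The \emph{deficiency} of a subpartition is
\[
  \pi(\cY)=\sum_{Y\in\cY}p(\co Y)=\sum_{Y\in\cY}\bigl(k-\delta_{D-s}(Y)\bigr).
\]

\begin{theorem}\label{thm:minmax}
Let $A\ge B$ and $0\le\beta\le B$. An admissible splitting of size $B-\beta$ exists if and only if every subpartition $\cY$ with $q\ge2$ members and union $W$ satisfies
\begin{equation}\label{eq:cond}
  \pi(\cY)\le B+(q-2)\beta+\min\{\beta,\,b(\co W)\}.
\end{equation}
Consequently
\begin{equation}\label{eq:formula}
  t^*=B-\max\left\{0,\ \
  \max_{\cY:\,q\ge2}\left\lceil\frac{\pi(\cY)-B}{q-1}\right\rceil,\ \
  \max_{\cY:\,q\ge3}\left\lceil\frac{\pi(\cY)-B-b(\co W)}{q-2}\right\rceil\right\},
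\end{equation}
where the last term is omitted if $n=2$.
\end{theorem}

\begin{proof}
\emph{Necessity.} Let $F$ be admissible of size $B-\beta$ with remainder $(a',b')$. Every $Y\in\cY$ has $p(\co Y)\le\delta_F(Y)+b'(\co Y)$. An arc of $F$ leaves at most one member of $\cY$, and $\sum_{Y\in\cY}b'(\co Y)=(q-1)\beta+b'(\co W)$. Hence
\[
  \pi(\cY)\le(B-\beta)+(q-1)\beta+b'(\co W),
\]
and \eqref{eq:cond} follows from $b'(\co W)\le\min\{\beta,b(\co W)\}$.

\emph{Sufficiency.} On the disjoint union of two copies of $V$ consider
\begin{align*}
  R_1&=\{(a',b')\in\N^V\times\N^V:\ a'+b'\in P\},\\
  R_2&=\{(a',b')\in\N^V\times\N^V:\ a'\le a,\ b'\le b,\ a'(V)\le\alpha,\ b'(V)\le\beta\}.
\end{align*}
By Lemma~\ref{lem:main}, $R_1$ is described by the inequalities $a'(U_1)+b'(U_2)\le r(U_1\cup U_2)$ for $U_1,U_2\subseteq V$. The right side is monotone and submodular in $(U_1,U_2)$, so $R_1$ is an integral polymatroid with this rank function. The set $R_2$ is an integral polymatroid with rank function $\min\{\alpha,a(U_1)\}+\min\{\beta,b(U_2)\}$. By Theorem~\ref{thm:char}, the vectors of $R_1\cap R_2$ with coordinate sum $\alpha+\beta$ are exactly the remainders of the admissible splittings of size $B-\beta$.

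Apply Lemma~\ref{lem:edmonds}. Replacing both $U_1$ and $U_2$ by their union keeps the first rank and does not increase the second rank of the complement. So the largest coordinate sum in $R_1\cap R_2$ is
\begin{equation}\label{eq:inter}
  \min_{U\subseteq V}\bigl(r(U)+\varphi(\co U)\bigr),\qquad\text{where }\varphi(X)=\min\{\alpha,a(X)\}+\min\{\beta,b(X)\}.
\end{equation}
We have $d(U\setminus W)+\varphi(\co U)\ge\varphi(\co W)$ for all $U$ and $W$. In view of~\eqref{eq:rank}, it therefore remains to prove that every subpartition satisfies
\begin{equation}\label{eq:goal}
  g(\cY)+\min\{\alpha,a(\co W)\}+\min\{\beta,b(\co W)\}\ge\alpha+\beta .
\end{equation}
For $q=0$ this holds with equality. Let $q\ge1$. Since $g^+\ge\beta$ and $g^-\ge\alpha\ge\beta$, inequality~\eqref{eq:goal} holds if $a(\co W)\ge\alpha$. We may thus assume that the first minimum equals $a(\co W)$.

\emph{Case $q=1$.} Let $\cY=\{Y\}$. By~\eqref{eq:cover} and $\beta+A=\alpha+B$,
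\begin{align*}
  g^+(Y)+a(\co Y)&=\beta+A-p(\co Y)\ge\beta+A-b(\co Y)=\alpha+b(Y),\\
  g^-(Y)+a(\co Y)&=\alpha+b(Y)+a(\co Y)-p(Y)\ge\alpha+b(Y).
\end{align*}
As $b(Y)+\min\{\beta,b(\co Y)\}\ge\min\{\beta,B\}=\beta$, inequality~\eqref{eq:goal} follows.

\emph{Case $q\ge2$ and $g(Y)=g^-(Y)$ for some $Y\in\cY$.} This member contributes at least $\alpha$ to $g(\cY)$, and any other member contributes at least $\beta$.

\emph{Case $q\ge2$ and $g(Y)=g^+(Y)$ for all $Y\in\cY$.} Then $g(\cY)+a(\co W)=q\beta+A-\pi(\cY)$. Since $A-\alpha=B-\beta$, inequality~\eqref{eq:goal} is exactly~\eqref{eq:cond}. This proves sufficiency.

\emph{The formula.} Condition~\eqref{eq:cond} consists of the two inequalities
\[
  \pi(\cY)\le B+(q-1)\beta\qquad\text{and}\qquad\pi(\cY)\le B+(q-2)\beta+b(\co W).
\]
Both hold for $\beta=B$, because the empty splitting is admissible. For $q=2$ the second does not involve $\beta$, so it always holds. The least $\beta\in\N$ that satisfies all the other inequalities is the maximum in~\eqref{eq:formula}, and it is at most $B$.
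\end{proof}

In Example~\ref{ex:greedy}, the subpartition $\{\{v_1\},\{v_2\}\}$ has deficiency $4$, so the first quotient in~\eqref{eq:formula} proves that $t^*=2$. The second quotient cannot be dropped.

\begin{example}\label{ex:second}
Let $k=3$ and $V=\{u,v_1,v_2,v_3\}$. For each $j$ take three arcs $uv_j$, one arc $v_ju$, two arcs $v_js$ and one arc $sv_j$. A set $X\in\cP$ without $u$ has $p(X)\le0$. If $u\in X$ and $|\co X|=i$, then $p(X)=3-i=b(X)\le2i=a(\co X)$. So $D$ is $3$-arc-connected in $V$, with $A=6$ and $B=3$. As $H$ is strongly connected, $\pi(\cY)\le2q$ for all $\cY$, and the first quotient is at most $2$. The three singletons $\{v_j\}$ have deficiency $6$ and $b(\co W)=0$, so the second quotient is $3$ and $t^*=0$.
\end{example}

The formula also gives guarantees that depend only on the degrees of $s$. The first of them reduces to Mader's theorem when $A=B$, and it is attained in Example~\ref{ex:second}. Compare the degree conditions for admissible splits in~\cite{berg2003hyper}.

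\begin{corollary}\label{cor:degrees}
If $A\ge B$, then $t^*\ge2B-A$ and $t^*\ge\min\{B-k,\,2B-3k\}$.
\end{corollary}

\begin{proof}
By~\eqref{eq:cover}, $\pi(\cY)\le a(W)\le A$, so every term of the maximum in~\eqref{eq:formula} is at most $A-B$. For the second bound put $\mu=\max\{k,3k-B\}$ and use $\pi(\cY)\le qk$. If $q=2$, then $\pi(\cY)-B\le\mu$. If $q\ge3$, then $\pi(\cY)-B\le(3k-B)+(q-3)k\le(q-2)\mu$. So every term is at most $\mu$.
\end{proof}

\subsection{The algorithm and its certificates}\label{sec:alg}

Suppose that using an arc $vs$ in a splitting costs $w_1(v)$ and using an arc $sv$ costs $w_2(v)$, where $w_1,w_2\in\Z^V$. Algorithm~\ref{alg:split} follows the proof of Theorem~\ref{thm:minmax}.

\begin{algorithm}[ht]
\caption{Maximum admissible splitting, for $A\ge B$}\label{alg:split}
\begin{algorithmic}[1]
\State By binary search, find the least $\beta$ for which $R_1\cap R_2$ has a vector with sum $\alpha+\beta$.
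\State Among these vectors find $(a',b')$ maximizing $w_1\cdot a'+w_2\cdot b'$.
\State Detach $s$ into $s_1$ with vectors $(a-a',b-b')$ and $s_2$ with vectors $(a',b')$.
\For{every $(u,v)\in V\times V$}
  \State Split off as many pairs $us_1,s_1v$ as possible while keeping $k$-arc-connectivity in $V$.
\EndFor
\State \Return the multiset $F$ of arcs created in the loop.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:alg}
Algorithm~\ref{alg:split} returns an admissible splitting of size $t^*$ that has least cost among those of this size. If $t^*<B$, one can also find a subpartition that violates~\eqref{eq:cond} for $\beta=B-t^*-1$. Both tasks take polynomial time, even when $k$ and the arc multiplicities are given in binary.
\end{theorem}

\begin{proof}
\emph{The rank oracle.} To compute $r(U)$, start from $c=0$ and raise the coordinates in $U$ one after another as far as $P$ permits. The result is maximal among the vectors of $P$ that vanish outside $U$, so its sum is $r(U)$ by Lemma~\ref{lem:main}. The largest possible increase at $v$ is the least of $d(v)-c(v)$, $\alpha+\beta-c(V)$ and the numbers
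\begin{align*}
  g^+(Y)-c(Y)&=\beta-k+\delta_H(Y)+a(Y)-c(Y),\\
  g^-(Y)-c(Y)&=\alpha-k+\rho_H(Y)+b(Y)-c(Y),
\end{align*}
taken over all $Y\in\cP$ with $v\in Y$. Each expression is a cut function plus a modular function and a constant. After a vertex outside $Y$ is fixed, it is minimized by one minimum cut computation. Thus $O(n^2)$ maximum flows give $r(U)$, and lines 1 and~2 take polynomial time by Lemma~\ref{lem:edmonds}. Binary search is valid because \eqref{eq:cond} is monotone in $\beta$. The cost of a splitting is a constant minus the quantity maximized in line~2.

\emph{The loop.} By Theorem~\ref{thm:char}, the digraph of line~3 is $k$-arc-connected in $V$. Line~5 is a binary search with connectivity tests. Splitting off never increases a cut, so a pair $(u,v)$ that has been processed cannot be used again later. Let $(x,y)$ be the vectors of $s_1$ after the loop. Then $x(V)=y(V)$, and Lemma~\ref{lem:frank} applies to $f=p-\rho_F-\kappa_{a',b'}$. If $x\ne0$, it gives a further pair that can be split off, a contradiction. Hence $s_1$ is isolated at the end, and $F$ is admissible with remainder $(a',b')$.

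\emph{The certificate.} Let $\beta=B-t^*-1$ and find $U$ attaining the minimum in~\eqref{eq:inter}, which is less than $\alpha+\beta$. The vector $c$ computed for $r(U)$ has $c(V)<\alpha+\beta$. For each $v\in U$ with $c(v)<d(v)$, the minimum cut computations above give a tight set containing $v$. Merge intersecting sets until they form a subpartition $\cY$. Its members are tight by Lemma~\ref{lem:main}(a), so $r(U)=g(\cY)+d(U\setminus W)$. It follows that $\cY$ violates~\eqref{eq:goal}. By the case analysis in the proof of Theorem~\ref{thm:minmax}, it has $q\ge2$ and violates~\eqref{eq:cond}.
\end{proof}

Checking the certificate only requires counting arcs, and its validity rests on the necessity part of Theorem~\ref{thm:minmax} alone.

\begin{corollary}\label{cor:balanced}
\DETACH{} is solvable in polynomial time when at most one piece is unbalanced. If $\alpha_i=\beta_i$ for all $i<r$, an admissible detachment exists if and only if $\sum_{i<r}\alpha_i\le t^*$.
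\end{corollary}

\begin{proof}
Put $t=\sum_{i<r}\alpha_i$. Identifying pieces does not decrease connectivity in $V$. Given an admissible detachment, identify $s_1,\dots,s_{r-1}$ and apply Theorem~\ref{thm:char} to get an admissible splitting of size $t$. Conversely, take an admissible splitting of size $t$, subdivide its arcs, and identify the subdividing vertices in groups of sizes $\alpha_1,\dots,\alpha_{r-1}$.
\end{proof}

\begin{remark}\label{rem:abstract}
Theorems~\ref{thm:char} and~\ref{thm:minmax} use only \eqref{eq:super} and~\eqref{eq:cover}. They hold for every integer valued function $p$ with these properties, where admissibility means $\rho_F+\kappa_{a',b'}\ge p$ and $\pi(\cY)=\sum_{Y\in\cY}p(\co Y)$. One example is $(k,\ell)$-arc-connectivity, which asks for $k$ arc-disjoint paths from a root in $V$ to every other vertex of $V$ and $\ell$ such paths back. Another is a digraph with further vertices outside $V$, none of them adjacent to $s$. There $\rho_H(X)$ is replaced by its minimum over all placements of those vertices.
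\end{remark}

\section{General detachments are NP-complete}\label{sec:hard}

With several unbalanced pieces, each piece has its own cuts in which an outgoing arc is wasted. We arrange these cuts in levels, so that distributing the arcs that leave $s$ becomes an ordering problem.

\subsection{Sequences with prefix bounds}

We reduce from vertex cover~\cite{karp1972}. Let $G$ be a simple graph with vertex set $N$ and edges $e_1,\dots,e_m$, where $m\ge1$, and let $1\le h<|N|$. Take new elements $f_1,\dots,f_m$, called \emph{fillers}, and put $U=N\cup\{f_1,\dots,f_m\}$ and $L=h+m$. For the \emph{levels} $\ell=h,\dots,L$ define sets $U_\ell$ and bounds $\gamma_\ell$ by
\[
  U_{h+j}=U\setminus\bigl(e_{j+1}\cup\{f_1,\dots,f_j\}\bigr),\qquad \gamma_{h+j}=h-1\qquad(0\le j<m),
\]
and by $U_L=N$ and $\gamma_L=h$. Then $|U|>L$ and $\gamma_\ell\le|U_\ell|$, and every element of $U$ lies in $U_h$ or in $U_L$. A sequence $u_1,\dots,u_L$ of distinct elements of $U$ is \emph{good} if
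\[
  |\{u_1,\dots,u_\ell\}\cap U_\ell|\le\gamma_\ell\qquad\text{for }\ell=h,\dots,L .
\]

\begin{lemma}\label{lem:order}
A good sequence exists if and only if $G$ has a vertex cover with at most $h$ vertices.
\end{lemma}

\begin{proof}
Given such a cover, enlarge it to exactly $h$ vertices, list them, and append $f_1,\dots,f_m$. For $j<m$, the first $h+j$ terms include $f_1,\dots,f_j$ and an end of $e_{j+1}$, so at most $h-1$ of them lie in $U_{h+j}$. The bound at level $L$ holds with equality.

Conversely, a good sequence contains at most $h$ vertices of $G$, by the bound at level $L$. For $j<m$, at least $j+1$ of its terms lie outside $U_{h+j}$. Only $j$ fillers lie outside this set, so the sequence contains an end of $e_{j+1}$.
\end{proof}

\subsection{The reduction}

Let $k=2L$. The set $V$ is the vertex set of a rooted tree, and $D$ is defined as follows.
\begin{itemize}
\item \emph{The tree.} For every level $\ell$ and every $u\in U_\ell$ there is an inner vertex $w_{u,\ell}$ with two leaves $z_{u,\ell}$ and $z'_{u,\ell}$ as children. These three vertices have level $\ell$, and the level of a vertex $v$ is written $\lambda(v)$. The parent of $w_{u,\ell}$ is $w_{u,\ell'}$ for the least $\ell'>\ell$ with $u\in U_{\ell'}$. If there is no such $\ell'$, the parent is the root.
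\item \emph{Arcs inside $V$.} Every non-root vertex $v$ receives $k$ arcs from its parent and sends $k-\lambda(v)$ arcs to its parent.
\item \emph{Arcs at $s$.} Every leaf $v$ sends $\lambda(v)$ arcs to $s$. For each $u\in U$, let $o_u$ be the vertex $w_{u,\ell}$ of least level. There is one arc from $s$ to $o_u$.
\item \emph{The pieces.} There are $L+1$ pieces. Let $\nu_i$ be the number of leaves of level at least $i$, and put $\gamma_i=0$ for $i<h$ and for $i>L$. The prescribed degrees are
\[
  \alpha_i=\nu_i-\gamma_i+\gamma_{i-1}\quad(1\le i\le L+1),\qquad
  \beta_1=\dots=\beta_L=1,\qquad\beta_{L+1}=|U|-L .
\]
\end{itemize}
All prescribed degrees are positive, since $\nu_i\ge2|N|>\gamma_i$ for $i\le L$ and $\alpha_{L+1}=h$. Their sums are $A$ and $B$. The total number of arcs, counted with multiplicity, is polynomial in the size of $G$.

For a non-root vertex $v$, let $S_v$ consist of $v$ and its descendants.

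\begin{lemma}\label{lem:tree}
A detachment with vectors $(x_i,y_i)$ is admissible if and only if
\begin{equation}\label{eq:tree}
  \sum_i\min\{x_i(S_v),\,y_i(\co{S_v})\}\ge\lambda(v)\qquad\text{for every non-root vertex }v.
\end{equation}
The digraph $D$ is $k$-arc-connected in $V$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:cut} with $X=\co Y$. Only the sets $Y\in\cP$ with $\delta_H(Y)<k$ matter. Such a set contains the children of each of its vertices. Hence it avoids the root and is a disjoint union of sets $S_v$ for which the parent of $v$ lies outside $Y$. Each of these contributes $k-\lambda(v)\ge L$ leaving arcs, so there is only one of them. Thus $Y=S_v$ and $k-\delta_H(Y)=\lambda(v)$, which gives~\eqref{eq:tree}. The digraph $D$ itself satisfies~\eqref{eq:tree}, because $S_v$ contains a leaf of level $\lambda(v)$ and $b(\co{S_v})\ge|U|-1\ge L$.
\end{proof}

\begin{theorem}\label{thm:hard}
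\DETACH{} is NP-complete. This holds even when all arcs are listed explicitly and all pieces but one have out-degree one.
\end{theorem}

\begin{proof}
The vectors of the pieces form a certificate that is checked by maximum flows, so the problem is in NP. By Lemma~\ref{lem:order}, it suffices to show that the instance above has an admissible detachment if and only if a good sequence exists.

\emph{A detachment yields a good sequence.} For $i\le L$ let $o_{u_i}$ be the head of the arc that leaves $s_i$. The elements $u_1,\dots,u_L$ are distinct. Fix a level $\ell$. Call $s_1,\dots,s_\ell$ \emph{early} and the other pieces \emph{late}. The number of arcs that enter late pieces is
\[
  \sum_{i>\ell}\alpha_i=\gamma_\ell+\sum_{i>\ell}\nu_i=\gamma_\ell+\sum_{v\text{ leaf}}\max\{0,\lambda(v)-\ell\}.
\]
An early piece has out-degree one, so it contributes at most one to~\eqref{eq:tree}. Hence every leaf $v$ with $\lambda(v)>\ell$ sends at least $\lambda(v)-\ell$ arcs to late pieces. It follows that the leaves of level at most $\ell$ together send at most $\gamma_\ell$ arcs to late pieces.

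Now let $u=u_i\in U_\ell$ with $i\le\ell$, and let $v=w_{u,\ell}$. Since $o_u\in S_v$, the piece $s_i$ contributes nothing to~\eqref{eq:tree} at $v$, and the early pieces contribute at most $\ell-1$. So some leaf in $S_v$ sends an arc to a late piece, and this leaf has level at most $\ell$. The sets $S_v$ for different $u$ are disjoint. Therefore $|\{u_1,\dots,u_\ell\}\cap U_\ell|\le\gamma_\ell$, and the sequence is good.

\emph{A good sequence yields a detachment.} For $i\le L$ give the arc to $o_{u_i}$ to the piece $s_i$, and give the other arcs that leave $s$ to $s_{L+1}$. For each level $\ell$ choose a set $T_\ell$ with
\[
  \{u_1,\dots,u_\ell\}\cap U_\ell\subseteq T_\ell\subseteq U_\ell,\qquad|T_\ell|=\gamma_\ell .
\]
Every leaf of level $\ell$ sends one arc to each of $s_1,\dots,s_\ell$, except that for $u\in T_\ell$ the leaf $z'_{u,\ell}$ uses $s_{\ell+1}$ in place of $s_\ell$. The in-degree of $s_i$ is then $\nu_i-\gamma_i+\gamma_{i-1}=\alpha_i$.

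It remains to verify~\eqref{eq:tree}. A leaf of level $\ell$ sends arcs to $\ell$ distinct pieces, and each of them has an arc to an inner vertex, so \eqref{eq:tree} holds at the leaves. Let $v=w_{u,\ell}$. The only vertex of $S_v$ that receives an arc from a piece is $o_u$, and it receives exactly one. The leaf $z_{u,\ell}$ sends arcs to $s_1,\dots,s_\ell$. If $u\notin\{u_1,\dots,u_\ell\}$, each of these $\ell$ pieces contributes one. Otherwise $u\in T_\ell$, so all of $s_1,\dots,s_{\ell+1}$ receive an arc from $S_v$. All but one of them have an arc to $\co{S_v}$, and again the sum is at least $\ell$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We determined the maximum number of pairs that can be split off at an arbitrary vertex of a digraph while $k$-arc-connectivity among the other vertices is preserved. The answer is the subpartition formula~\eqref{eq:formula}, and an optimal splitting is found by polymatroid intersection because the out-cut and in-cut constraints together define one M-convex set. Detachments with arbitrary prescribed degrees are NP-complete, in contrast with undirected graphs. In that reduction both $k$ and the number of pieces grow with the input. We leave open the complexity of \DETACH{} for fixed $k$ and for a fixed number of unbalanced pieces.

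\end{document}
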